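\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand\pf{\noindent{\it Proof.}\ }
\newcommand\epf{\hfill$\square$\medskip}

\newcommand\cA{{\mathcal A}}
\newcommand\cS{{\mathcal S}}
\newcommand\cO{{\mathcal O}}
\newcommand\cY{{\mathcal Y}}
\newcommand\cL{{\mathcal L}}
\newcommand\cR{{\mathcal R}}
\newcommand\cG{{\mathcal G}}
\newcommand\cJ{{\mathcal J}}
\newcommand\cN{{\mathcal N}}
\newcommand\cV{{\mathcal V}}
\newcommand\cW{{\mathcal W}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\FF{{\mathbb F}}
\newcommand\rH{{\mathrm H}}
\newcommand\rR{{\mathrm R}}
\newcommand\vv{{\mathsf v}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
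\DeclareMathOperator{\length}{length}
\newcommand\Fr{{\mathrm{Fr}}}
\newcommand\Ver{{\mathrm{Ver}}}
\newcommand\GL{{\mathrm{GL}}}

\title{Failure of Grauert--Riemenschneider vanishing\\
for Siegel varieties of Iwahori level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\pi$ be the map from the Siegel moduli scheme with Iwahori level at $p$
to the one without level at $p$. For every $i\geq 1$ and every prime
$p>9i+3$, we prove that the $i$-th direct image under $\pi$ of the dualizing
sheaf of the special fibre is nonzero wherever the $a$-number reaches an
explicit bound, independent of the genus. The vanishing theorem known for
Hilbert modular varieties therefore fails for Siegel varieties of large genus.
In particular, their coherent cohomology at Iwahori level has $p$-torsion in
all large scalar weights, and every system of Hecke eigenvalues modulo $p$
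occurs in positive degree.
\end{abstract}

\section*{Introduction}

In \cite{DKS}, Diamond, Kassaei and Sasaki proved that, for Hilbert modular
varieties at an unramified prime $p$, the dualizing sheaf at Iwahori level has
no higher direct images under the map that forgets the level at $p$. Diamond
\cite{Di} extended this to all primes and to the structure sheaf. The
forgetful map is finite in characteristic zero but has fibres of positive
dimension modulo $p$, so these are theorems of Grauert--Riemenschneider type
in mixed characteristic. They serve to attach Galois representations to
modular forms modulo $p$. They also allow the Hecke operators at $p$ to be
defined by maps of sheaves, where in general one uses complexes \cite{FP}.

The same question arises for de Jong's moduli scheme $\cA$ of principally
polarized abelian varieties of dimension $g$ with $\Gamma_0(p)$-level
structure \cite{dJ}, and its map $\pi:\cA\to\cS$ to the smooth Siegel scheme.
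The local geometry is favourable: $\cA$ is flat \cite{Go} and Cohen--Macaulay
\cite{He}, and Ng\^o and Genestier \cite{NG} showed that the ordinary locus is
dense in its special fibre $X$. On a toroidal compactification of $\cS$, the
cuspidal cohomology of large scalar weight vanishes in positive degree
\cite{AIP}, and there are effective vanishing theorems for large $p$
\cite{LS}. One might thus expect the higher direct images of the dualizing
sheaf $K_X$ to vanish, at least when $p$ is large compared with $g$.

We show that they do not. For every $i\geq1$ and $p>9i+3$ we give an integer
$n$, bounded in terms of $i$ alone, such that $\rR^i\pi_*K_X$ is nonzero at
every abelian variety of $a$-number at least $2n$ (Theorem \ref{main}). For
example,
$$\rR^1\pi_*K_X\neq0\quad\hbox{if $p\geq53$ and $g\geq42$, or if $p\geq13$
and $g\geq338$.}$$
The failure thus occurs in arbitrarily high degree, and on a locus whose
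codimension does not depend on $g$. We deduce that the coherent cohomology in
weight $m$ has $p$-torsion whose length grows at least like $m^{d-n(2n+1)}$,
where $d=g(g+1)/2$. We also deduce that the higher cohomology modulo $p$
cannot be removed by localizing at a system of Hecke eigenvalues away from
$p$, however generic. Our method does not treat $p\leq11$ or small genus, and
we do not claim that the bounds are optimal.

Section 1 recalls known facts. In Section 2 we construct cohomology classes on
the variety of subspaces stable under a $p$-linear map, and in Section 3 we
show by an explicit computation that certain multiples of their products are
nonzero. Section 4 transfers this to $X$. Comparing $K_X$ with the dualizing
sheaves of the components of $X$ is in the spirit of the ``dicing'' of
\cite{DKS}. That Frobenius creates unexpected cohomology on Grassmannians is
known from Kashiwara and Lauritzen \cite{KL}, and its relation with invariants
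of Frobenius kernels from Raedschelders, \v Spenko and Van den Bergh
\cite{RSV}. The additional difficulty here is to find classes that survive
multiplication by the equation of the divisor along which one component of $X$
meets the others.

\section{Recollections on the Iwahori level}

Let $p$ be an odd prime, $k=\overline{\FF}_p$, and $N\geq3$ an integer prime
to $p$. Let $\cS$ be the moduli scheme over $\ZZ_p$ of principally polarized
abelian schemes $A$ of dimension $g$ with a full level $N$ structure,
symplectic up to a scalar. It is smooth of relative dimension $d=g(g+1)/2$.
The scheme $\cA$ classifies in addition a chain
$$H_1\subset H_2\subset\cdots\subset H_g\subset A[p]$$
of finite locally free subgroups, with $H_j$ of order $p^j$ and $H_g$ totally
isotropic. The forgetful map $\pi:\cA\to\cS$ is projective. We put
$S=\cS\otimes k$ and $X=\cA\otimes k$, and write $\pi$ also for $X\to S$. The
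determinant of the Hodge bundle is denoted by $\lambda$.

\begin{theorem}[G\"ortz \cite{Go}, He \cite{He}, Ng\^o--Genestier \cite{NG}]
\label{known}
The scheme $\cA$ is flat over $\ZZ_p$ and Cohen--Macaulay. The ordinary locus
is dense in $X$.
\end{theorem}

Thus $X$ is Cohen--Macaulay of pure dimension $d$, and its dualizing sheaf is
$K_X=K_\cA\otimes k$, where $K_\cA$ is the dualizing sheaf of $\cA$ over
$\ZZ_p$.

Let $A$ be an abelian scheme over an $\FF_p$-scheme, with Frobenius $\Fr$ and
Verschiebung $\Ver$. The map
$$\vv=\Lie(\Ver):(\Lie A)^{(p)}\longrightarrow\Lie A$$
is the linearization of the $p$-th power map of $\Lie A$. Call a subbundle
$E\subset\Lie A$ \emph{stable} if $\vv(E^{(p)})\subset E$. By the theory of
groups of height one \cite[VII$_{\rm A}$, \S7]{SGA3}, the rule $H\mapsto\Lie H$
is a bijection from the finite locally free subgroups of $\ker\Fr$ of order
$p^j$ to the stable subbundles of rank $j$. Moreover, a homomorphism $A\to B$
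kills such an $H$ if and only if its differential kills $\Lie H$.

The \emph{$a$-number} of a point of $S(k)$ is the corank of $\vv$. For
$0\leq a\leq g$, let $S_a\subset S$ be the closed subset where it is at least
$a$.

\begin{lemma}\label{dense}
The set $S_a$ has pure codimension $a(a+1)/2$. The points where $A[p^\infty]$
is the product of a superspecial group of dimension $a$ and an ordinary group
are dense in it.
\end{lemma}

\pf The set $S_a$ is the locus where two Lagrangian subbundles of
$\rH^1_{\rm dR}$, the Hodge and the conjugate filtration, meet in dimension at
least $a$. So its components have codimension at most $a(a+1)/2$. By
\cite{Oo}, it is the union of the Ekedahl--Oort strata whose elementary
sequence $\psi$ satisfies $\psi(g)\leq g-a$, and such a stratum has dimension
$\sum_j\psi(j)$. The unique largest one is given by $\psi(j)=\min(j,g-a)$. It
has codimension $a(a+1)/2$ and $p$-rank $g-a$. On it, the local-local part of
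$A[p^\infty]$ has dimension, codimension and $a$-number all equal to $a$, so
it is superspecial. \epf

Write $k[[M]]$ for the ring of power series in the entries of an $n\times n$
matrix $M$ of indeterminates.

\begin{lemma}\label{slice}
Let $x\in S(k)$ be a point where $A[p^\infty]$ is the product of a
superspecial group of dimension $2n$ and an ordinary group. There are a
surjection $\widehat\cO_{S,x}\to k[[M]]$ and a basis of $\Lie A$ over $k[[M]]$
in which $\vv=M\oplus M'$, with $\det M'$ equal to $\det M$ times a unit.
\end{lemma}

\pf Let $G_0$ be the superspecial $p$-divisible group of dimension $n$. A
superspecial group has only one principal polarization up to isomorphism
\cite[Prop.~6.1]{LO}. Hence $A_x[p^\infty]=(G_0\times G_0^\vee)\times G_1$ as
polarized groups, with the hyperbolic polarization on the first factor and
with $G_1$ ordinary. Let $G$ be the universal deformation of $G_0$ in
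characteristic $p$. By the Serre--Tate theorem, $G\times G^\vee\times G_1$
defines a deformation of $x$. Its Kodaira--Spencer map is injective, so its
base is a closed subscheme of $\Spec\widehat\cO_{S,x}$.

The Dieudonn\'e crystal of $G$, evaluated on this base, is a bundle $\mathbb D$
of rank $2n$. It contains the Hodge subbundle $\omega$ and the conjugate
subbundle $\omega'$, both of rank $n$. The second is horizontal, and the two
agree at the closed point. For $G$, the transpose of $\vv$ is the map
$\omega\to\mathbb D/\omega'\simeq\omega^{(p)}$. To first order this is the
universal variation of the Hodge filtration. By Grothendieck--Messing theory,
the entries of the matrix $M$ of $\vv$ therefore form a regular system of
parameters. For $G^\vee$, the map $\vv$ is
$(\mathbb D/\omega)^{(p)}\simeq\omega'\to\mathbb D/\omega$. Up to units, both
maps have the same determinant as $\omega\oplus\omega'\to\mathbb D$. Finally,
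$\vv$ is invertible for $G_1$. \epf

\section{The standard model}

Let $V$ be a $k$-vector space with a basis, which identifies $V^{(p)}$ with
$V$ and $\det V$ with $k$. Fix an integer $r$ with $4\leq r<\dim V$. On the
Grassmannian of quotients of rank $r$ we have the sequence
$$0\longrightarrow E\longrightarrow V\otimes\cO
\stackrel{\varphi}{\longrightarrow}Q\longrightarrow0,$$
and we put $\cO(1)=\det Q=(\det E)^{-1}$. Consider
$$Y_V=\{(E,M)\ :\ M\in\Hom(V^{(p)},V),\ M(E^{(p)})\subset E\}.$$
It is a vector bundle over the Grassmannian, and it is projective over
$\Hom(V^{(p)},V)$. On $Y_V$, the matrix $M$ induces a map $t:Q^{(p)}\to Q$ and
a map $E^{(p)}\to E$. The determinant of the latter is a section
$$h\in\rH^0(Y_V,\cO(p-1)),\qquad\hbox{with}\quad\det M=h\cdot\det t .$$

We attach a cohomology class to the following data: an $r$-tuple
$I=(u_1,\ldots,u_r)$ of linearly independent vectors of $V$, a vector
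$w\in V$, and a subset $J\subset\{1,\ldots,r-1\}$ with three elements.

Let $\Delta_I=\varphi(u_1)\wedge\cdots\wedge\varphi(u_r)$ be the Pl\"ucker
coordinate of $I$, a section of $\cO(1)$. Its divisor $D_I\subset Y_V$ is a
vector bundle over a Schubert variety, so it is integral and normal. For
$1\leq s\leq r$, let $\ell_s:Q\to\cO(1)$ be the map obtained by replacing the
factor $\varphi(u_s)$ of $\Delta_I$ with a variable element of $Q$. The
$\ell_s$ are the rows of the adjugate of $(\varphi(u_1),\ldots,\varphi(u_r))$,
so they are proportional on $D_I$. The ratios $\ell_s/\ell_r$ are thus regular
functions on the dense open subset of $D_I$ where $\ell_r\neq0$.

Let $t^\natural:Q\to Q^{(p)}(1-p)$ be the adjugate of $t$, and put
$$c_s=\ell_s^{(p)}\big(t^\natural\varphi(w)\big)\in\rH^0(Y_V,\cO(1)),
\qquad
\sigma=c_r^3\prod_{s\in J}(\ell_s/\ell_r)^{p-1}.$$
A priori, $\sigma$ is a rational section of $\cO(3)$ on $D_I$.

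\begin{lemma}
The section $\sigma$ is regular on $D_I$.
\end{lemma}

\pf On $D_I$ we have $c_s=(\ell_s/\ell_r)^pc_r$. Hence
$\sigma^p=c_r^3\prod_{s\in J}c_s^{p-1}$ is regular, and $D_I$ is normal. \epf

We define $\xi(I,w,J)\in\rH^1(Y_V,\cO(2))$ to be the coboundary of $\sigma$
for the sequence
\begin{equation}\label{seq}
0\longrightarrow\cO(2)\stackrel{\Delta_I}{\longrightarrow}\cO(3)
\longrightarrow\cO(3)|_{D_I}\longrightarrow0 .
\end{equation}
A product of such classes and of Pl\"ucker coordinates will be called a
\emph{standard class}. Standard classes extend when $V$ is enlarged.

\begin{lemma}\label{extend}
Let $V'$ be another vector space with a basis, and consider the morphism
$$Y_V\times\Hom(V'^{(p)},V')\longrightarrow Y_{V\oplus V'},\qquad
(E,M,M')\longmapsto(E\oplus V',M\oplus M').$$
The inverse image of $h$ is $h\cdot\det M'$. Every standard class on $Y_V$,
viewed on the product, is the inverse image of a standard class on
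$Y_{V\oplus V'}$.
\end{lemma}

\pf The first assertion is clear. The morphism preserves $Q$, $t$ and the
restriction of $\varphi$ to $V$. For data $(I,w,J)$ taken in $V$, it therefore
preserves $\Delta_I$, the $\ell_s$, the $c_s$, the section $\sigma$ and the
sequence (\ref{seq}). \epf

\section{A nonvanishing statement}

From now on we fix $i\geq1$, we assume $p>9i+3$, and we put
\begin{equation}\label{numbers}
r=3i+1,\qquad
\nu=\left\lceil\frac{(r-1)p+2}{p-3r}\right\rceil,\qquad
n=r+i+r\nu .
\end{equation}
Note that $p>3r$, and that $n$ is a nonincreasing function of $p$. For $i=1$
we get $n=169$ when $p=13$, and $n=21$ when $p\geq53$.

\begin{proposition}\label{nonzero}
If $\dim V=n$, there is a standard class $\xi\in\rH^i(Y_V,\cO(r(p-1)))$ such
that $h\cdot\det M\cdot\xi\neq0$.
\end{proposition}

We shall detect this class on a family of points of $Y_V$ that is invariant
under an action of $\alpha_p^{r-1}$.

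\medskip
\pf \emph{Step 1: the class.} Name the basis vectors of $V$
$$u_1,\ldots,u_{r-1};\qquad v_0,\ldots,v_i;\qquad
w_{b,1},\ldots,w_{b,r}\quad(1\leq b\leq\nu).$$
Consider the blocks $B_0=(u_1,\ldots,u_{r-1},v_0)$ and
$B_b=(w_{b,1},\ldots,w_{b,r})$, and write $\Delta_b$ for $\Delta_{B_b}$. For
$1\leq j\leq i$, put
$$I_j=(u_1,\ldots,u_{r-1},v_j),\qquad J_j=\{j,i+j,2i+j\},\qquad
\xi_j=\xi(I_j,w_{\nu,r},J_j).$$
Set $m_0=2(p-1+i+r)$, set $m_b=2r$ for $0<b<\nu$, and set $m_\nu=r$. Choose
integers $e_0,\ldots,e_\nu$ with
\begin{equation}\label{exps}
\begin{gathered}
m_0\leq e_0\leq3p-4,\qquad m_b\leq e_b\leq p-r\quad(1\leq b\leq\nu),\\
\sum_{b=0}^\nu(e_b-m_b)=r(p-1)-2i .
\end{gathered}
\end{equation}
This is possible. The intervals are nonempty because $p>9i+3$. The last
condition says that $\sum e_b=(r+2)p-2+2r\nu$, and this number is at most
$3p-4+\nu(p-r)$ because $\nu(p-3r)\geq(r-1)p+2$. We take
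$$\xi=\prod_{b=0}^\nu\Delta_b^{e_b-m_b}\cdot\xi_1\cdots\xi_i
\ \in\ \rH^i(Y_V,\cO(r(p-1))).$$

\medskip\noindent\emph{Step 2: the family.} Consider the affine space with
coordinates $x_{sj}$ and $y_j$, for $1\leq s\leq r-1$ and $0\leq j\leq i$,
together with the entries of $r\times r$ matrices $W_1,\ldots,W_\nu$. Let
$T_l$ be the open subset $y_l\neq0$, and let $T=T_0\cup\cdots\cup T_i$. Define
a surjection $\varphi:V\otimes\cO_T\to\cO_T^r$ as follows. It sends $u_s$ to
the $s$-th standard basis vector $\epsilon_s$, it sends $v_j$ to
$(x_{1j},\ldots,x_{r-1,j},y_j)$, and it sends the vectors of $B_b$ to the
columns of $W_b$. Then
$$\Delta_0=y_0,\qquad\Delta_{I_j}=y_j,\qquad\Delta_b=\det W_b\quad(b\geq1).$$

For $s<r$, adding a multiple of the last row of $\varphi$ to its $s$-th row
defines an action of $\mathbb G_a$ on $T$. The corresponding derivation is
$$\partial_s=\sum_{j=0}^iy_j\frac{\partial}{\partial x_{sj}}
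+\sum_{b,l}(W_b)_{rl}\frac{\partial}{\partial(W_b)_{sl}} .$$
Let $\cR\subset\cO_T$ be the common kernel of the $\partial_s$. It is a sheaf
of rings that contains all $p$-th powers and all maximal minors of $\varphi$.

Let $\iota_b:k^r\to V$ be the inclusion given by the block $B_b$. For a basis
vector $v$ of $V$, put
$$v^{[b]}=\Delta_b\,v-\iota_b\big((\varphi\iota_b)^\natural\varphi(v)\big).$$
By Cramer's rule, $v^{[b]}$ lies in $E=\ker\varphi$, and its coordinates are
linear combinations of maximal minors of $\varphi$. Let $M_1$ be the matrix
that kills $B_0$, sends $v_j$ to $v_j^{[0]}$ for $j\geq1$, and sends $w_{b,l}$
to $w_{b,l}^{[b-1]}$. Put
$$M=M_1+\iota_\nu\,\varphi^{(p)} .$$
We have $\varphi M=W_\nu\varphi^{(p)}$. So $(E,M)$ defines a morphism
$f:T\to Y_V$, and $t=W_\nu$ in the trivialization $f^*Q=\cO_T^r$.

Let us compute $h$. Put $\overline V=V/\langle B_0\rangle$. Over $T_0$, both
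$E$ and $E^{(p)}$ project isomorphically onto $\overline V\otimes\cO$, and the
map $E^{(p)}\to E$ becomes the endomorphism induced by $M_1$. This
endomorphism is triangular. Its diagonal entries are $y_0$ at each $v_j$ and
$\Delta_{b-1}$ at each vector of $B_b$. The generator of $\det E$ given by the
basis of $\overline V$ is dual to $\pm\Delta_0$, which contributes a factor
$y_0^{p-1}$. Hence
\begin{equation}\label{hT}
h=y_0^{\,p-1+i+r}\prod_{0<b<\nu}\Delta_b^{\,r},\qquad
\det M=h\cdot\Delta_\nu\qquad\hbox{on }T .
\end{equation}

The entries of $M$ and the Pl\"ucker coordinates of $\varphi$ lie in $\cR$.
Therefore $f^{-1}\cO(m)\to\cO_T$ takes values in $\cR$ for every $m$. We
obtain maps, compatible with products,
$$f^*:\rH^j(Y_V,\cO(m))\longrightarrow\rH^j(T,\cR).$$
Since $\cR$ is a quasi-coherent $\cO_T^p$-module, its cohomology is computed
by the \v Cech complex of the affine covering $(T_0,\ldots,T_i)$.

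\medskip\noindent\emph{Step 3: the inverse image of the class.} For the tuple
$I_j$ we have, on $T$,
$$\ell_r=\epsilon_r^*,\qquad
\ell_s=y_j\epsilon_s^*-x_{sj}\epsilon_r^*\quad(s<r),\qquad
t^\natural\varphi(w_{\nu,r})=\Delta_\nu\epsilon_r .$$
So $\ell_r$ vanishes nowhere on $T$, and $c_r=\Delta_\nu$. The section
$\sigma$ defining $\xi_j$ thus becomes
$\Delta_\nu^3\prod_{s\in J_j}x_{sj}^{p-1}$ on the divisor $y_j=0$. The
sequence (\ref{seq}) maps to
$$0\longrightarrow\cR\stackrel{y_j}{\longrightarrow}\cR\longrightarrow
\cR/y_j\cR\longrightarrow0,$$
and $\cR/y_j\cR$ injects into $\cO_T/y_j\cO_T$. On $T_l$, the product
$\prod_{s\in J_j}x_{sj}^{p-1}$ lifts to
$$G_{jl}=\prod_{s\in J_j}\Big(x_{sj}-\frac{y_j}{y_l}\,x_{sl}\Big)^{p-1}
\in\cR(T_l),$$
and $G_{jj}=0$. Hence $f^*\xi_j$ is represented by the cocycle
$\Delta_\nu^3(G_{jl'}-G_{jl})/y_j$ on $T_l\cap T_{l'}$. In the cup product of
these cocycles on $T_0\cap\cdots\cap T_i$, the $j$-th factor is evaluated at
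$(l,l')=(j-1,j)$. Using (\ref{hT}) and $3i+1=r$, we find that
$f^*(h\cdot\det M\cdot\xi)$ is represented, up to sign, by
$$y_0^{e_0}\prod_{b=1}^\nu\Delta_b^{e_b}\cdot G,\qquad\hbox{where}\quad
G=\frac{1}{y_1\cdots y_i}\prod_{s=1}^{3i}z_s^{\,p-1}$$
and $z_s=x_{sj}-(y_j/y_{j-1})\,x_{s,j-1}$ for $s\in J_j$.

Suppose that this class is zero. Then
\begin{equation}\label{cob}
y_0^{e_0}\prod_{b=1}^\nu\Delta_b^{e_b}\cdot G=F_0+\cdots+F_i,
\end{equation}
where $F_l\in k[x,W,y^{\pm1}]$ is killed by all the $\partial_s$ and involves
no negative power of $y_l$.

\medskip\noindent\emph{Step 4: removing the matrices $W_b$.} The operator
$\Omega_b=\det\big(\partial/\partial(W_b)_{sl}\big)$ commutes with left
multiplication of $W_b$ by matrices of determinant one, hence with the
$\partial_s$. Cayley's identity (see \cite{CSS}) reads
$$\Omega_b(\Delta_b^e)=e(e+1)\cdots(e+r-1)\,\Delta_b^{e-1}.$$
The coefficient is prime to $p$ for $1\leq e\leq p-r$. Apply
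$\prod_{b\geq1}\Omega_b^{e_b}$ to (\ref{cob}), then set every $W_b$ equal to
zero. By (\ref{exps}) we obtain a relation
\begin{equation}\label{cob2}
y_0^{e_0}\,G=F'_0+\cdots+F'_i,
\end{equation}
where $F'_l\in k[x,y^{\pm1}]$ involves no negative power of $y_l$ and is
killed by all the $\partial_s$. These now read
$\partial_s=\sum_jy_j\,\partial/\partial x_{sj}$.

\medskip\noindent\emph{Step 5: removing the variables $x_{sj}$.} We work in
the commutative ring of operators generated by the $y_j^{\pm1}$ and the
$\partial/\partial x_{sj}$. For $c\in\{0,1,2\}$, consider the $i\times(i+1)$
matrix
$$P_c=\big(\partial/\partial x_{ci+m,\,j}\big)_{1\leq m\leq i,\ 0\leq j\leq i}.$$
Its product with the column vector $(y_j)$ has entries $\partial_{ci+m}$. Let
$P_{c,l}$ be $(-1)^l$ times the minor obtained by deleting the column $l$. By
Cramer's rule, $y_{l'}P_{c,l}-y_lP_{c,l'}$ lies in the ideal generated by the
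$\partial_s$. Thus the operator
$$\Theta_c=y_l^{-1}P_{c,l}$$
preserves the common kernel of the $\partial_s$, and on that kernel it does
not depend on $l$. Computing it with an index different from $l$, we see that
it introduces no negative power of $y_l$. If
$\Theta=(\Theta_0\Theta_1\Theta_2)^{p-1}$, it follows that $\Theta F'_l$
involves no negative power of $y_l$.

Now compute $\Theta G$ with the index $l=0$. The derivative
$\partial z_{ci+m}/\partial x_{ci+m,j}$ is a function of the $y$'s, equal to
$1$ for $j=m$ and to $0$ for $j>m$. So on polynomials in the $z_s$ with
coefficients in $k[y^{\pm1}]$, the operator $P_{c,0}$ acts as
$\prod_{m=1}^i\partial/\partial z_{ci+m}$. Consequently
$$\Theta\big(y_0^{e_0}G\big)=
\frac{((p-1)!)^{3i}}{y_0^{\,3(p-1)-e_0}\,y_1\cdots y_i}\,.$$
Since $e_0\leq3p-4$, this is a nonzero monomial in which every $y_l$ has a
negative exponent. It cannot occur in any $\Theta F'_l$, which contradicts
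(\ref{cob2}). \epf

\begin{corollary}\label{formal}
The class $h\cdot\det M\cdot\xi$ remains nonzero on $Y_V\otimes_{k[M]}k[[M]]$.
\end{corollary}

\pf The group $\rH^i(Y_V,\cO((r+1)(p-1)))$ is a finitely generated graded
$k[M]$-module, so it injects into its completion at the origin. Apply flat
base change. \epf

\section{Higher direct images and $a$-number}

We return to $\pi:X\to S$, keeping the notation (\ref{numbers}) and assuming
$g\geq2n$. Let $q:\cY\to S$ be the projective scheme of stable subbundles
$E\subset\Lie A$ of corank $r$, and put $Q=\Lie A/E$. The determinant of
$\vv:E^{(p)}\to E$ is a section $h$ of the line bundle
$$\cL=(\det E)^{1-p}.$$
Let $\cY'$ be the scheme of complete flags of stable subbundles of $\Lie A$,
and let $\rho:\cY'\to\cY$ be the projection. Since $\ker\Fr$ is totally
isotropic, $\cY'$ is the closed subscheme of $X$ defined by $H_g=\ker\Fr$.

\begin{lemma}\label{retract}
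The scheme $\cY$ is a local complete intersection of pure dimension $d$, with
dualizing sheaf $K_\cY=q^*K_S\otimes\cL^r$. The map
$\cO_\cY\to\rR\rho_*\cO_{\cY'}$ has a retraction.
\end{lemma}

\pf In the flag bundle of $\Lie A$, the scheme $\cY'$ is the zero scheme of a
section of a vector bundle whose rank is the relative dimension. Its
components therefore have dimension at least $d$. As $\cY'\subset X$, they are
components of $X$, and the ordinary locus is dense in $\cY'$ by Theorem
\ref{known}. The map $\rho$ is surjective, because a $p$-linear endomorphism
of a nonzero vector space over an algebraically closed field has a stable
line. So $\dim\cY\leq d$, and the ordinary locus is dense in $\cY$.

Now $\cY$ is the zero scheme of a section of $\Hom(E^{(p)},Q)$ on the
Grassmann bundle, whose relative tangent bundle $\Hom(E,Q)$ has the same rank.
Hence $\cY$ is a local complete intersection of pure dimension $d$. By
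adjunction,
$$K_\cY\otimes q^*K_S^{-1}=\det\Hom(E^{(p)},Q)\otimes\det\Hom(E,Q)^{-1}
=\cL^r .$$

Let $\Phi\to\cY$ be the product of the flag bundles of $E$ and $Q$. Then
$\cY'$ is the zero scheme in $\Phi$ of a section of a bundle $\cN$ whose rank
is the relative dimension of $\Phi$. The section is regular, since $\Phi$ is
Cohen--Macaulay and $\dim\cY'=d$. So $\rho^!\cO_\cY$ is the line bundle
$\det\cN\otimes\det\Omega^1_{\Phi/\cY}$, placed in degree zero. The
determinant of the differential $\cN^\vee\to\Omega^1_{\Phi/\cY}$ on $\cY'$ is
a section of it. With the trace of Grothendieck duality, it gives
$$\rR\rho_*\cO_{\cY'}\longrightarrow\rR\rho_*\rho^!\cO_\cY
\longrightarrow\cO_\cY .$$
Over the ordinary locus, $\ker\Fr$ is \'etale locally $\mu_p^g$. There $\rho$
is finite \'etale, and the map above is the usual trace, up to a universal
sign. The degree of $\rho$ is the number of pairs of complete flags in
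$\FF_p^{g-r}$ and $\FF_p^r$, which is $1$ modulo $p$. Thus the composite
$\cO_\cY\to\rR\rho_*\cO_{\cY'}\to\cO_\cY$ is $\pm1$ on a dense open subset. It
is $\pm1$ everywhere, because $\cY$ has no embedded components. \epf

\begin{proposition}\label{factor}
The map $h:\rR^iq_*K_\cY\to\rR^iq_*(K_\cY\otimes\cL)$ factors through
$\rR^i\pi_*K_X$.
\end{proposition}

\pf On $X$, consider the isogeny $\alpha:A\to B=A/H_{g-r}$, and the isogeny
$\beta:B\to A$ with $\beta\alpha=p$ and $\alpha\beta=p$. At every point,
$\Lie\alpha$ has rank at least $r$. Both composites of $\Lie\alpha$ and
$\Lie\beta$ are zero. Locally on $X$ there are therefore bases in which
$$\Lie\alpha=\begin{pmatrix}1_r&0\\0&C\end{pmatrix},\qquad
\Lie\beta=\begin{pmatrix}0&0\\0&C'\end{pmatrix},\qquad CC'=C'C=0 .$$
Let $Z\subset X$ be the closed subscheme where $\bigwedge^{r+1}\Lie\alpha=0$.
Its ideal is locally generated by the entries of $C$. Let $\cJ\subset\cO_X$ be
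the annihilator of this ideal; it is an $\cO_Z$-module. Multiplying $CC'=0$ by
the adjugate of $C'$ shows that $\det C'\in\cJ$.

On $Z$, the kernel $E$ of $\Lie\alpha$ is a stable subbundle of corank $r$.
This defines $\kappa:Z\to\cY$. We have $\cY'\subset Z$ and
$\kappa|_{\cY'}=\rho$. The subgroup of $\ker\Fr$ with Lie algebra $E$ is
killed by $\alpha$ and has order $p^{g-r}$, so it equals $H_{g-r}$. Hence on
$Z$ there is an isogeny $\gamma:B\to A^{(p)}$ of degree $p^r$ with
$\gamma\alpha=\Fr_A$. It satisfies
$$\alpha^{(p)}\gamma=\Fr_B,\qquad\beta=\Ver_A\circ\gamma .$$
Since Frobenius has zero differential, $\Lie\gamma$ induces a map
$\coker(\Lie\alpha)\to E^{(p)}$ of bundles of rank $g-r$. It is an
isomorphism, because $\Lie\gamma$ has rank at least $g-r$ at every point.
Under this isomorphism, the map $\coker(\Lie\alpha)\to E$ induced by
$\Lie\beta$ becomes $\vv$.

Consider now $\bigwedge^{g-r}\Lie\beta$ on $X$. In the local bases, its only
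entry that can be nonzero is $\det C'\in\cJ$. It therefore induces a globally
defined map
$$\det\big(\coker(\Lie\alpha|_Z)\big)\longrightarrow\cJ\otimes_{\cO_Z}\det E .$$
By the preceding paragraph this is a map
$\delta:\kappa^*\cL^{-1}\to\cJ\subset\cO_X$, whose composite with
$\cO_X\to\cO_Z$ is $\kappa^*h$.

In the derived category of $S$ we obtain maps
$$\rR q_*\cL^{-1}\longrightarrow\rR\pi_*\kappa^*\cL^{-1}
\stackrel{\delta}{\longrightarrow}\rR\pi_*\cO_X\longrightarrow
\rR q_*\rR\rho_*\cO_{\cY'}\longrightarrow\rR q_*\cO_\cY .$$
The first is inverse image by $\kappa$, the third is restriction to $\cY'$,
and the last is the retraction of Lemma \ref{retract}. Their composite is
multiplication by $h$. Apply $\rR\mathcal Hom(-,K_S)$. Since $X$ and $\cY$ are
Cohen--Macaulay of pure dimension $d$ and proper over $S$, Grothendieck
duality gives maps
$$\rR q_*K_\cY\longrightarrow\rR\pi_*K_X\longrightarrow
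\rR q_*(K_\cY\otimes\cL)$$
whose composite is multiplication by $h$. \epf

\begin{theorem}\label{main}
Let $i\geq1$, let $p>9i+3$ be a prime, let $n$ be given by {\rm(\ref{numbers})},
and let $g\geq2n$. Then $\rR^i\pi_*K_X$ is nonzero at every point of $S$ of
$a$-number at least $2n$. At the image in $\cS$ of every such point, at least
one of $\rR^i\pi_*K_\cA$ and $\rR^{i+1}\pi_*K_\cA$ is nonzero.
\end{theorem}

\pf Let $\cG$ be the image of
$h:\rR^iq_*K_\cY\to\rR^iq_*(K_\cY\otimes\cL)$. By Proposition \ref{factor},
for the first assertion it suffices to show that the support of $\cG$ contains
$S_{2n}$. This support is closed. By Lemma \ref{dense}, we need only treat a
point $x$ as in Lemma \ref{slice}.

Put $R=\widehat\cO_{S,x}$, and lift the basis of Lemma \ref{slice} to a basis
of $\Lie A$ over $R$. Write $k^g=V\oplus V'$ according to the blocks $M$ and
$M'$. The matrix of $\vv$ defines a morphism $\cY_R\to Y_{V\oplus V'}$. Under
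it, $\cO(p-1)$ and its section $h$ pull back to $\cL$ and $h$. By Lemma
\ref{retract}, the inverse image of $\cO(r(p-1))$ is isomorphic to $K_\cY$.
Take the standard class $\xi$ of Proposition \ref{nonzero}, extend it to
$Y_{V\oplus V'}$ by Lemma \ref{extend}, and pull it back. We get
$$\widetilde\xi\in\rH^i(\cY_R,K_\cY)=(\rR^iq_*K_\cY)_x\otimes R .$$
The surjection $R\to k[[M]]$ and the rule $E\mapsto E\oplus V'$ define a
morphism
$$Y_V\otimes_{k[M]}k[[M]]\longrightarrow\cY_R .$$
By Lemma \ref{extend}, the inverse image of $h\,\widetilde\xi$ is
$h\cdot\det M'\cdot\xi$. This is a unit times $h\cdot\det M\cdot\xi$, which is
nonzero by Corollary \ref{formal}. Hence $h\,\widetilde\xi\neq0$, and
$\cG_x\neq0$.

The second assertion follows from the long exact sequence attached to
$0\to K_\cA\stackrel{p}{\to}K_\cA\to K_\cA/p\to0$. \epf

The same conclusions hold for every finite flat cover of $\cA$ of degree prime
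to $p$, since $K_\cA$ is a direct summand of the direct image of its dualizing
sheaf. This applies to the cover of level $\Gamma_1(p)$ that parametrizes
Oort--Tate generators of the groups $H_j/H_{j-1}$.

\medskip
We turn to global cohomology, under the hypotheses of the theorem. Let $\cS^*$
be the minimal compactification of $\cS$, on which $\lambda$ is ample
\cite{FC}. Let $\overline\pi:\overline\cA\to\cS^*$ be a projective extension
of $\pi$ such that $\cA$ is open and dense in $\overline\cA$ and the generic
fibre of $\overline\cA$ is smooth, for instance a toroidal compactification
\cite{St}. Let $K$ be any coherent extension of $K_\cA$ that is the canonical
bundle on the generic fibre.

\begin{corollary}
There is a constant $c>0$ such that, for all large $m$, the $\ZZ_p$-modules
$\rH^j(\overline\cA,K\otimes\lambda^m)$ with $j>0$ have finite length, and
$$\length\rH^i(\overline\cA,K\otimes\lambda^m)+
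\length\rH^{i+1}(\overline\cA,K\otimes\lambda^m)\ \geq\ c\,m^{\,d-n(2n+1)} .$$
\end{corollary}

\pf For large $m$, Serre's vanishing theorem gives
$$\rH^j(\overline\cA,K\otimes\lambda^m)=
\rH^0(\cS^*,\rR^j\overline\pi_*K\otimes\lambda^m).$$
For $j>0$, the sheaf $\rR^j\overline\pi_*K$ is killed by a power of $p$, by
the Grauert--Riemenschneider theorem for generically finite maps in
characteristic zero. The sum of the two lengths is thus the Hilbert polynomial
of $\rR^i\overline\pi_*K\oplus\rR^{i+1}\overline\pi_*K$. The support of this
sheaf contains the image of $S_{2n}$, of dimension $d-n(2n+1)$. \epf

Finally, let $\Sigma=S_g$ be the finite set of superspecial points. By an
automorphic bundle we mean a bundle attached to the Hodge bundle and to an
algebraic representation of $\GL_g$. Call a maximal ideal $\mathfrak m$ of the
Hecke algebra away from $Np$, with coefficients in $k$, \emph{modular} if it
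lies in the support of $\rH^0(\Sigma,\cW)$ for some automorphic bundle $\cW$.
By Ghitza \cite{Gh}, these are the ideals attached to Siegel eigenforms modulo
$p$ of level $N$. Put $K_{X/S}=K_X\otimes\pi^*K_S^{-1}$, and recall that
$K_S\simeq\lambda^{g+1}$.

\begin{corollary}
For every modular $\mathfrak m$ there is an automorphic bundle $\cV$ such that
$$\rH^i\big(X,K_{X/S}\otimes\pi^*(\cV\otimes\lambda^m)\big)_{\mathfrak m}\neq0$$
for all large $m$ divisible by $p^2-1$.
\end{corollary}

\pf The maps of Proposition \ref{factor}, twisted by $K_S^{-1}$, commute with
\'etale base change and with isomorphisms of $p$-divisible groups that
preserve the polarization up to a unit. They are therefore Hecke equivariant,
and so is the sheaf $\cG'=\cG\otimes K_S^{-1}$.

Fix $x\in\Sigma$, and let $\Gamma$ be the group of such automorphisms of
$A_x[p^\infty]$. All points of $\Sigma$ have isomorphic polarized
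$p$-divisible groups. So $\cG'|_\Sigma$ and $\cW|_\Sigma$ are the bundles
attached to the representations $\cG'(x)$ and $\cW(x)$ of $\Gamma$. The first
is nonzero by the proof of the theorem. An open subgroup of $\Gamma$ acts
trivially on it, by the theorem on formal functions: a small enough open
subgroup acts trivially on a given infinitesimal neighbourhood of $x$ and on
$\Lie A$ over it.

The kernel of $\Gamma\to\GL(\Lie A_x)$ is a pro-$p$ group, and its image
$\overline\Gamma$ lies in $\GL_g(\FF_{p^2})$. A simple quotient $U$ of
$\cG'(x)$ is thus a representation of $\overline\Gamma$. Every
finite-dimensional representation of this finite group is a quotient of an
algebraic representation of $\GL_g$, because every function on
$\overline\Gamma$ is the restriction of a polynomial. Choose $\cV$ so that
$\cV(x)$ surjects onto $U^\vee\otimes\cW(x)$. If $p^2-1$ divides $m$, then
$\Gamma$ acts trivially on $\lambda^m(x)$. We get Hecke equivariant maps
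$$\rH^i\big(\cY,K_{\cY/S}\otimes q^*(\cV\otimes\lambda^m)\big)\longrightarrow
\rH^0(\Sigma,\cG'|_\Sigma\otimes\cV\otimes\lambda^m)\longrightarrow
\rH^0(\Sigma,\cW).$$
The second is surjective. So is the first for large $m$: extend $\cY$ and the
sheaves over $\cS^*\otimes k$ and apply Serre's theorem. By the construction
in Proposition \ref{factor}, the first map kills every class whose image in
$\rH^i(X,K_{X/S}\otimes\pi^*(\cV\otimes\lambda^m))$ is zero. Hence
$\rH^0(\Sigma,\cW)$ is a subquotient of this last Hecke module, and
localization at $\mathfrak m$ is exact. \epf

\end{document}
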